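\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\frR}{\mathfrak R}
\newcommand{\caE}{\mathcal E}
\newcommand{\caU}{\mathcal U}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bJ}{\mathbf J}
\newcommand{\iu}{\mathrm i}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{A short proof of quasi-localization of the disordered quantum chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Roeck, Huveneers, Meeus and Pro\'sniak proved that a disordered spin chain
with weak coupling $J$ has a full set of commuting, quasi-local spin operators
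that are conserved up to times $\exp\{c(\log(1/J))^{2-\epsilon}\}$. We give a
short and self-contained proof. The dressing transformation is an explicit
three-layer circuit whose gates diagonalize short intervals exactly. The circuit
makes no error when only a few couplings are switched on, and the Schwarz lemma
turns this fact into the required estimate. No recursion, commutator
combinatorics or Lieb-Robinson bound is needed. The argument also yields strictly
local operators, allows $\epsilon=0$, and gives the accompanying bound on energy
transport.
\end{abstract}

\section{Introduction}

\subsection{Quasi-localization}

A chain of uncoupled spins in random fields remembers its initial state forever.
Whether this memory survives a generic weak coupling $J$ is the question of
many-body localization, see \cite{Imbrie,DGHP} for mathematical work and
\cite{Huveneers} for an introduction. \emph{Quasi-localization} is the more modest
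claim that the memory lasts longer than any power of $1/J$. De Roeck, Huveneers,
Meeus and Pro\'sniak \cite{DHMP} proved it in a strong form. They constructed one
almost conserved spin operator per site, called a quasi-LIOM (local integral of
motion). These operators commute exactly, and they exist for every realization of
the disorder, resonant regions included. This note gives a simpler proof of their
theorem.

\subsection{Comparison with the earlier proof}

In \cite{DHMP}, the Hamiltonian is conjugated by $e^{A}$, and $A$ is determined
recursively in powers of $J$. Four estimates are then needed: a Schur product
bound for the solution of each elimination equation, an inductive count of nested
commutators, a separate count for the remainder, and a Lieb-Robinson bound for
$e^A$. The recent treatment of quasi-periodic chains in \cite{Sun} is based on the
same recursion.

None of these steps occurs below, because we never compute or count a term of
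perturbation theory. The analytic input consists of a Neumann series for a finite
matrix, Cauchy's estimate and the Schwarz lemma. Moreover, our transformation has
finite range, so there are no tails to be summed around resonant regions.

\subsection{Origin of the ingredients}

From \cite{DHMP} we take the non-resonance condition, the way its probability is
estimated, and the idea of moving the cut to a non-resonant site when bounding the
current. We also follow that paper, which builds on \cite{Imbrie}, in
diagonalizing each resonant region jointly with the spins around it.

Closest in spirit is the work of McDonough, Lemm and Lucas \cite{MLL}. They
diagonalize non-resonant regions of logarithmic size by a convergent
Schrieffer-Wolff expansion and deduce a Lieb-Robinson bound with a very small
velocity. In one dimension, their time scale is already of the form
$\exp\{c(\log(1/J))^2\}$.

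The pattern of our circuit, with overlapping gates and inverse gates on the
overlaps, was used for time evolution by Haah, Hastings, Kothari and Low
\cite{HHKL}. Circuits with long gates are a known variational ansatz for localized
chains \cite{WPS}. Deducing locality from factorization over disconnected clusters
is the classical linked-cluster argument \cite{GSH,BDL}, and
Lemma~\ref{lem:gate} is textbook perturbation theory \cite{Kato}. What we add is
the observation that, in this pattern, exact local diagonalizers produce commuting
quasi-LIOMs directly. No result of the cited works is used in the proofs.

\section{Results}

\subsection{Setup}

We consider spins $1/2$ on $\Lambda=\{1,\dots,N\}$, with\footnote{For $N=1$, take
for $\tau_1$ below any spin operator that commutes with $H$, and $M_1=\{1\}$.}
$N\ge2$, and the Hamiltonian
\[
 H=\sum_{j\in\Lambda}(h_jZ_j+JV_j),\qquad 0<J<1 .
\]
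Here $Z_j$ is the third Pauli matrix at site $j$, and the $h_j$ are independent
and uniform on $[0,1]$. The operator $V_j$ is self-adjoint, has $\|V_j\|\le1$, and
is supported in $D_j=[j,j+R-1]\cap\Lambda$, for a fixed integer $R\ge1$.
``Diagonal'' always refers to the joint eigenbasis $\ket\sigma$ of the $Z_j$.

For $S\subset\Lambda$, let $S^{+r}=\{i\in\Lambda:\dist(i,S)\le r\}$. An operator
is \emph{$(c,\kappa)$-quasi-local around $S$} if it equals $\sum_{r\ge0}A_r$, with
$A_r$ supported in $S^{+r}$ and $\|A_r\|\le ce^{-\kappa r}$. We abbreviate
$L=\log(1/J)$.

\subsection{Quasi-conserved quantities}

The following is Theorem 3.1 of \cite{DHMP}.

\begin{theorem}[Quasi-localization]\label{thm:DHMP}
Fix $R$ and $\beta,\epsilon\in(0,1)$, and let $n_*=\lfloor L^{1-\epsilon}\rfloor$.
There is $J_*>0$, independent of $N$, such that for $J\le J_*$ there are operators
$\tau_i$ and intervals $M_i\ni i$, $i\in\Lambda$, with the following properties,
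where $\frR=\{i:|M_i|>1\}$.
\begin{enumerate}
\item The $\tau_i$ are unitarily equivalent to the $Z_i$.
\item They commute with each other.
\item $\tau_i$ is $(|M_i|,\frac{1-\beta}{4R}L)$-quasi-local around $M_i$.
\item $\|[H,\tau_i]\|\le|M_i|\,e^{-\frac{1-\beta}{4}L^{2-\epsilon}}$.
\item The algebra generated by the $\tau_i$ is its own commutant.
\item The event $i\in\frR$ is determined by the $h_j$ with $|j-i|\le2n_*R-1$, and
 $\Prob(i\in\frR)\le J^{\beta/2}$.
\item If $|M_j|>1$ and $\dist(i,M_j^c)\ge n_*R$, then $i\in\frR$.
 Moreover,\footnote{The restriction $\ell\ge2$ is implicit in \cite{DHMP}, since
 $|M_j|\ge1$ always holds.}
 $\Prob(|M_j|\ge\ell)\le e^{-\frac{\beta}{10R}L^{\epsilon}\ell}$ for $\ell\ge2$.
\end{enumerate}
\end{theorem}

We prove a sharper statement in which the order of perturbation theory is a free
parameter. Let $\beta\in(0,1)$, let $m$ be an integer, and suppose that
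\begin{equation}\label{eq:m}
 1\le m\le\frac{\beta L}{100R}.\qquad\text{We set}\qquad b=mR,\qquad q=J^{1-\beta}.
\end{equation}

\begin{theorem}[Strictly local quasi-LIOMs]\label{thm:main}
Assume \eqref{eq:m}. For every realization of the fields, there are a unitary
$\caU$ and a set $\frR\subset\Lambda$ such that the following holds. Let
$\tau_i=\caU Z_i\caU^*$. Let $M_i$ be the maximal interval in $\frR$ that contains
$i$ if $i\in\frR$, and $M_i=\{i\}$ otherwise.
\begin{enumerate}
\item[(a)] $\tau_i$ is $(1,\frac{1-\beta}{R}L)$-quasi-local around $M_i$, and it
 is supported in $M_i^{+3b}$.
\item[(b)] $\|[H,\tau_i]\|\le q^{m+1}$.
\item[(c)] $i\in\frR$ if and only if $|M_i|>1$. This event is determined by the
 $h_j$ with $|j-i|<8b$, and its probability is at most $J^{\beta/2}$.
\item[(d)] $\Prob(|M_i|\ge\ell)\le J^{\beta\ell/(32b)}$ for $\ell\ge2$.
\end{enumerate}
\end{theorem}

To deduce Theorem~\ref{thm:DHMP}, take $m=\lfloor n_*/4\rfloor$. This satisfies
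\eqref{eq:m} for $J\le J_*(R,\beta,\epsilon)$. Since
$4m\le n_*\le L^{1-\epsilon}<4(m+1)$, we have
\begin{equation}\label{eq:translate}
 q^{m+1}\le e^{-\frac{1-\beta}{4}L^{2-\epsilon}},\qquad 8b\le2n_*R,\qquad
 J^{\beta/(32b)}\le e^{-\frac{\beta}{8R}L^{\epsilon}} .
\end{equation}
Items 1, 2 and 5 hold for the $Z_i$, and hence for the $\tau_i$. Items 3, 4 and 6
follow from (a), (b) and (c). Item 7 follows from (d) and from the inclusion
$M_j\subset\frR$ for $|M_j|>1$.

One may also take the largest $m$ allowed by \eqref{eq:m}. Then (b) gives a
lifetime of at least $\exp\{\frac{\beta(1-\beta)}{100R}L^2\}$.

\subsection{Slowness of transport}

Let $H_{\le x}=\sum_{j\le x}(h_jZ_j+JV_j)$. The energy current at a site $i_*$ is
$J_E=\iu[H,H_{\le i_*}]$. Up to a tiny error, it is the time derivative of a
bounded observable.

\begin{theorem}[Slow transport]\label{thm:current}
Assume \eqref{eq:m}. There are an observable $O$ and a random integer $\ell\ge0$
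such that
\[
 \|J_E-\iu[H,O]\|\le q^{m+1},\qquad \|O\|\le q+2\ell,\qquad
 \Prob(\ell\ge\ell_0)\le J^{\beta\ell_0/(32b)}\quad(\ell_0\ge1).
\]
\end{theorem}

By \eqref{eq:translate}, this contains Theorem 3.2 of \cite{DHMP}, where the three
bounds are $e^{-\frac{1-\beta}{4}L^{2-\epsilon}}$, $J^{\frac{1-\beta}{8R}}+2\ell$
and $e^{-10^{-3}\beta L^\epsilon\ell_0/R}$.

\section{Cartoon of the proof}

An interval of $O(b)$ sites carries only $e^{O(b)}$ states, and by \eqref{eq:m}
this is a small power of $1/J$. Its unperturbed levels are therefore typically
much further apart than $J$. Such an interval $S$ is diagonalized by a unitary
$U_S$ that is close to the identity and analytic in the couplings.

Take four consecutive blocks $1,2,3,4$ of $b$ sites each. We dress a spin $Z_i$ in
block $2$ or $3$ with
\[
 G=(U_{12}U_{34})\,(U_2U_3)^{-1}\,U_{23},\qquad\qquad
 \renewcommand{\arraystretch}{1.3}
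 \begin{array}{cccc}
 \hline
 \multicolumn{2}{|c|}{U_{12}}&\multicolumn{2}{c|}{U_{34}}\\ \hline
 \phantom{U_1^{-1}}&\multicolumn{1}{|c|}{U_2^{-1}}&\multicolumn{1}{c|}{U_3^{-1}}
 &\phantom{U_4^{-1}}\\ \cline{2-3}
 &\multicolumn{2}{|c|}{U_{23}}&\\ \cline{2-3}
 \end{array}
\]
Suppose that at most $m$ of the terms $V_j$ are switched on. Then $i$ lies in a
decoupled cluster $C$ that meets at most two blocks. On $C$ the gates cancel,
except for one, which diagonalizes $C$ exactly. So $GZ_iG^{-1}$ is exactly
conserved. A Taylor coefficient of order at most $m$ involves at most $m$ of the
terms $V_j$. Hence, with all terms switched on, $[H,GZ_iG^{-1}]$ is of order
$m+1$. Finally, the operators $G$ for different sites are pieces of a single
circuit, so the dressed spins commute exactly.

Section~\ref{sec:local} constructs the gates, and Section~\ref{sec:circuit} makes
the above argument precise. Section~\ref{sec:conclusion} treats the resonant
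regions, the probabilities and the current.

\section{Exact diagonalization of short intervals}\label{sec:local}

We assume \eqref{eq:m} from now on and put
\[
 \gamma=J^{\beta/4}\le e^{-25b},\qquad \delta=\gamma^3,\qquad
 \rho=\gamma^4=J/q,\qquad \theta=e^{-19b}\ge\rho .
\]
Here $\delta$ is the resonance threshold, $\rho$ is a radius of analyticity, and
$\theta$ will bound the distance of a gate from the identity.

\subsection{Independent couplings}

We give each $V_j$ its own coupling. For $z$ in the polydisc
$\bbD=\{z\in\mathbb C^N:|z_j|<\rho\text{ for all }j\}$ and $S\subset\Lambda$, let
\[
 H_S(z)=\sum_{j\in S}h_jZ_j+\sum_{j:\,D_j\subset S}z_jV_j,\qquad H(z)=H_\Lambda(z).
\]
Thus $H=H(\bJ)$, where $\bJ=(J,\dots,J)\in\bbD$. An interval of at most $4b$ sites
meets at most $9b$ terms of $H(z)$, each of norm at most $1$. So, for $O$
supported in such an interval,
\begin{equation}\label{eq:comm}
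 \|[H(z),O]\|\le18b\,\|O\| ,
\end{equation}
and the same bound holds for any partial sum of the terms of $H(z)$.

We call $z\in\bbD$ \emph{$k$-sparse} if it is real and has at most $k$ non-zero
coordinates. Given $z$, join two neighbouring sites if both lie in some $D_j$ with
$z_j\ne0$. The connected components are intervals, which we call \emph{clusters}.
Every $D_j$ with $z_j\neq0$ lies within one cluster. If $z$ is $k$-sparse and
$k\ge1$, a cluster has at most $1+k(R-1)\le kR$ sites.

\begin{lemma}\label{lem:sparse}
Let $F$ be an operator-valued holomorphic function on $\bbD$ with $\|F\|\le c$,
and write $F(\zeta,\dots,\zeta)=\sum_{k\ge0}\zeta^kF_k$.
\begin{enumerate}
\item[(i)] $\|J^kF_k\|\le cq^k$. If $F(z)$ is supported in a set $S$ for all
 $k$-sparse $z$, then so is $F_k$.
\item[(ii)] If $F(z)=0$ for all $k$-sparse $z$, then $\|F(\bJ)\|\le cq^{k+1}$.
\end{enumerate}
\end{lemma}

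\begin{proof}
$F_k$ is a linear combination of partial derivatives of $F$ of order $k$ at $0$.
Each of them involves at most $k$ variables and can be taken in real directions.
It is thus a limit of linear combinations of values of $F$ at $k$-sparse points.
This proves the claim on supports, and in (ii) it shows that $F_0=\dots=F_k=0$.
The two bounds are Cauchy's estimate and the Schwarz lemma for
$\zeta\mapsto F(\zeta,\dots,\zeta)$ on $|\zeta|<\rho$.
\end{proof}

\subsection{The gates}

A set $S$ is \emph{non-resonant} if $|\sum_{j\in S}\eta_jh_j|\ge\delta$ for all
non-zero $\eta\in\{-1,0,1\}^S$. Subsets of a non-resonant set are non-resonant.

\begin{lemma}\label{lem:gate}
To every non-resonant $S$ with $|S|\le4b$ one can assign a holomorphic function
$U_S(z)$ on $\bbD$, supported in $S$, with $U_S(0)=1$ and $U_\emptyset=1$, such
that:
\begin{enumerate}
\item[(i)] $\|U_S(z)^{\pm1}-1\|\le\theta$.
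\item[(ii)] For real $z$, $U_S(z)$ is unitary and $U_S(z)^{-1}H_S(z)U_S(z)$ is
 diagonal.
\item[(iii)] If $z$ is real, $S$ is the disjoint union of $S'$ and $S''$, and
 $H_S(z)=H_{S'}(z)+H_{S''}(z)$, then $U_S(z)=U_{S'}(z)U_{S''}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the spins in $S$. The eigenvalues $E_\sigma=\sum_{j\in S}\sigma_jh_j$
of $H_S(0)$ are at least $2\delta$ apart, while
$\|H_S(z)-H_S(0)\|\le|S|\rho\le\lambda\delta$, with $\lambda=4b\gamma<1/8$. Define
\[
 P_\sigma(z)=\frac1{2\pi\iu}\oint_{|w-E_\sigma|=\delta}(w-H_S(z))^{-1}\,\mathrm dw,
 \qquad
 U_S(z)\ket\sigma=\frac{P_\sigma(z)\ket\sigma}{\sqrt{\bra\sigma P_\sigma(z)\ket\sigma}},
\]
using the principal square root. By the Neumann series, $P_\sigma$ is holomorphic
and $\|P_\sigma(z)-\ket\sigma\bra\sigma\|\le2\lambda$. Hence $U_S$ is holomorphic,
and each column of $U_S(z)-1$ has norm at most $6\lambda$. Bounding the operator
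norm by the Hilbert-Schmidt norm, we get
$\|U_S(z)-1\|\le2^{|S|/2}\,6\lambda\le24b\,4^b\gamma\le\theta/2$. This implies (i).

Let $z$ be real. By the min-max principle, $H_S(z)$ has exactly one eigenvalue,
counted with multiplicity, within distance $\delta$ of $E_\sigma$, and that
eigenvalue is within $|S|\rho$ of $E_\sigma$. The vector $U_S(z)\ket\sigma$ is the
unique unit eigenvector for this eigenvalue whose $\sigma$-component is positive.
This gives (ii). In the setting of (iii), $U_{S'}(z)U_{S''}(z)\ket\sigma$ is also
a unit eigenvector of $H_S(z)$ with positive $\sigma$-component. Its eigenvalue is
within $|S'|\rho+|S''|\rho<\delta$ of $E_\sigma$, so the two vectors coincide.
\end{proof}

\section{Quasi-diagonalization of $H$ by a circuit}\label{sec:circuit}

\subsection{The circuit}

For $a\in\mathbb Z$, define the \emph{block} $B_a=[ab+1,ab+b]\cap\Lambda$ and the
\emph{brick} $I_a=B_a\cup B_{a+1}$. Bricks are called even or odd according to the
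parity of $a$, and each of the two families tiles $\Lambda$. For a block or brick
$S$, let $U_S=U_S(\bJ)$ if $S$ is non-resonant, and $U_S=1$ otherwise. The circuit
is the unitary
\begin{equation}\label{eq:U}
 U=\Big(\prod_{a\text{ odd}}U_{I_a}\Big)\Big(\prod_aU_{B_a}^{-1}\Big)
   \Big(\prod_{a\text{ even}}U_{I_a}\Big).
\end{equation}
If $S$ is a union of bricks of one parity, then $S^{+b}$ is a union of bricks of
the other parity. Conjugating layer by layer, we find for $O$ supported in $S$:
\begin{equation}\label{eq:cone}
 \begin{aligned}
 &UOU^*\text{ is supported in }S^{+b}&&\text{if $S$ is a union of even bricks,}\\
 &U^*OU\text{ is supported in }S^{+b}&&\text{if $S$ is a union of odd bricks.}
 \end{aligned}
\end{equation}

\subsection{Dressed spins at good sites}

A non-empty even brick $I_a$ is \emph{good} if $I_a^{+b}=I_{a-1}\cup I_{a+1}$ is
non-resonant, and \emph{bad} otherwise. A site is good or bad according to the
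even brick that contains it.

\begin{lemma}\label{lem:good}
If $i$ is good, then $UZ_iU^*$ is supported in $\{i\}^{+3b}$, it is
$(1,\frac{1-\beta}RL)$-quasi-local around $\{i\}$, and
\[
 \|[H,UZ_iU^*]\|\le\frac{q^{m+1}}{8b}.
\]
\end{lemma}

\begin{proof}
Let $i\in I_a$ with $a$ even. Only five gates of \eqref{eq:U} act on $Z_i$, and
all of them belong to non-resonant sets. Thus $UZ_iU^*=\tilde Z(\bJ)$, where
\[
 \tilde Z(z)=G(z)Z_iG(z)^{-1},\qquad
 G=U_{I_{a-1}}U_{I_{a+1}}\,U_{B_a}^{-1}U_{B_{a+1}}^{-1}\,U_{I_a},
\]
with all gates evaluated at $z$. The function $\tilde Z$ is holomorphic and
supported in $I_a^{+b}\subset\{i\}^{+3b}$. By Lemma~\ref{lem:gate}(i) and
\eqref{eq:comm}, we have on all of $\bbD$
\begin{equation}\label{eq:apriori}
 \begin{aligned}
 \|\tilde Z(z)-Z_i\|&\le(1+\theta)^{10}-1\le11\theta\le1,\\
 \|[H(z),\tilde Z(z)]\|&\le2R\rho+18b\cdot11\theta\le200b\theta\le1/(8b),
 \end{aligned}
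\end{equation}
where $2R\rho$ bounds $\|[H(z),Z_i]\|$.

Now let $z$ be real and let $C$ be the cluster of $i$. By
Lemma~\ref{lem:gate}(iii), each gate splits as $U_S=U_{S\cap C}U_{S\setminus C}$.
The factors outside $C$ cancel in $\tilde Z(z)$, which leaves
\begin{equation}\label{eq:GC}
 \tilde Z(z)=G_CZ_iG_C^{-1},\qquad
 G_C=U_{C\cap I_{a-1}}U_{C\cap I_{a+1}}\,U_{C\cap B_a}^{-1}U_{C\cap B_{a+1}}^{-1}\,
 U_{C\cap I_a}.
\end{equation}

\emph{Locality.} If $z$ is $k$-sparse, \eqref{eq:GC} shows that $\tilde Z(z)$ is
supported in $C\subset\{i\}^{+kR}$. Lemma~\ref{lem:sparse}(i), applied to
$F=\tilde Z-Z_i$, gives $UZ_iU^*=Z_i+\sum_{k\ge1}J^kF_k$. The $k$-th term is
supported in $\{i\}^{+kR}$ and has norm at most
$q^k=e^{-\frac{1-\beta}{R}L\cdot kR}$, as required.

\emph{Conservation.} If $z$ is $m$-sparse, then $|C|\le b$, so $C$ lies in one of
the bricks $I_{a-1},I_a,I_{a+1}$. In each case $G_C=U_C$:
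\begin{itemize}
\item If $C\subset I_{a-1}$, then $G_C=U_C\,U_{C\cap B_a}^{-1}\,U_{C\cap B_a}$.
\item If $C\subset I_{a+1}$, then
 $G_C=U_C\,U_{C\cap B_{a+1}}^{-1}\,U_{C\cap B_{a+1}}$.
\item If $C\subset I_a$, then $G_C=U_{C\cap B_a}U_{C\cap B_{a+1}}\,
 U_{C\cap B_a}^{-1}U_{C\cap B_{a+1}}^{-1}\,U_C$.
\end{itemize}
By Lemma~\ref{lem:gate}(ii), $\tilde Z(z)=U_CZ_iU_C^{-1}$ commutes with $H_C(z)$,
and hence with $H(z)=H_C(z)+H_{\Lambda\setminus C}(z)$. So $[H(z),\tilde Z(z)]$
vanishes at all $m$-sparse points. Lemma~\ref{lem:sparse}(ii) and
\eqref{eq:apriori} finish the proof.
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

\subsection{Construction of quasi-LIOMs}

We define
\[
 \frR=\bigcup_{I\text{ bad}}I^{+5b}.
\]
Let $T$ be a maximal interval in $\frR$, and let $Y$ be the smallest interval that
contains all bad bricks in $T$. Then $Y$ is a union of even bricks, $T=Y^{+5b}$,
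and all sites of $T\setminus Y$ are good. We shall re-diagonalize the spins in
$Y$, conditionally on the spins in the collar $\partial=Y^{+4b}\setminus Y$, which
has at most $8b$ sites.

Split $H=H_{\rm near}+H_{\rm far}$, where $H_{\rm near}$ collects the terms
$h_jZ_j$ with $j\in Y^{+b}$ and the terms $JV_j$ for which $D_j$ meets $Y^{+b}$.
These two operators are supported in $Y^{+3b}$ and in $\Lambda\setminus Y^{+b}$,
respectively, and both sets are unions of odd bricks. Put $H'=U^*HU$ and
$K=U^*H_{\rm near}U$. By \eqref{eq:cone}, $K$ is supported in $Y\cup\partial$, and
$H'-K$ is supported outside $Y$.

For $x\in\partial$, let $\caE_x(O)=\frac12(O+Z_xOZ_x)$, and let $\caE$ be the
product of these commuting contractions. The map $\caE$ removes all matrix
elements that flip a spin in $\partial$. The sites in $\partial$ are good, so a
telescoping sum and Lemma~\ref{lem:good} give
\begin{equation}\label{eq:pinch}
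 \|H'-\caE(H')\|\le\sum_{x\in\partial}\|H'-\caE_x(H')\|
 =\frac12\sum_{x\in\partial}\|[H',Z_x]\|\le\frac12q^{m+1}.
\end{equation}
With $s$ running over the spin configurations on $\partial$, we have
$\caE(K)=\sum_sK_s\otimes\ket s\bra s$, where $K_s$ is self-adjoint and acts on
$Y$. Choose unitaries $W_s$ on $Y$ such that $W_s^*K_sW_s$ is diagonal, and set
\[
 W_T=\sum_sW_s\otimes\ket s\bra s .
\]
For $i\in Y$, the operator $W_TZ_iW_T^*$ commutes with $\caE(K)$ by construction.
It also commutes with $\caE(H'-K)$, which acts trivially on $Y$ and preserves $s$.
Hence it commutes with $\caE(H')$, and \eqref{eq:pinch} yields
\begin{equation}\label{eq:bad}
 \|[H',W_TZ_iW_T^*]\|\le q^{m+1},\qquad i\in Y .
\end{equation}

Each $W_T$ is supported in $T$, so these unitaries have disjoint supports.
Moreover, $W_T$ commutes with $Z_i$ for $i\notin Y$. We take
\[
 \caU=U\prod_TW_T,\qquad\tau_i=\caU Z_i\caU^* .
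\]
If $i$ lies in none of the intervals $Y$, then $i$ is good and $\tau_i=UZ_iU^*$.
In this case (a) and (b) of Theorem~\ref{thm:main} follow from
Lemma~\ref{lem:good}, since $i\in M_i$. If $i\in Y$, then
$\tau_i=UW_TZ_iW_T^*U^*$, and (b) is \eqref{eq:bad}. Since $Y^{+4b}$ is a union of
even bricks, \eqref{eq:cone} shows that this $\tau_i$ is supported in
$Y^{+5b}=M_i$. As $\|\tau_i\|=1$, this gives (a).

\subsection{Probabilistic estimates}

Every set $I^{+5b}$ has at least two sites, so $i\in\frR$ if and only if
$|M_i|>1$. This event occurs when one of the even bricks within distance $5b$ of
$i$ is bad. There are at most six such bricks, and their status is determined by
the $h_j$ with $|j-i|\le5b+(2b-1)+b<8b$.

For fixed $\eta\ne0$, conditioning on all fields except one with $\eta_j\neq0$
gives $\Prob(|\sum_j\eta_jh_j|<\delta)\le2\delta$. For each brick there are at
most $3^{4b}$ choices of $\eta$. Therefore
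\[
 \Prob(i\in\frR)\le p:=12\cdot3^{4b}\gamma^3,\qquad\text{and}\qquad
 16b\,p\le\gamma^2=J^{\beta/2},
\]
because $\gamma\le e^{-25b}$. This proves (c).

An interval of $\ell$ sites contains $k=\lceil\ell/(16b)\rceil$ sites at spacing
$16b$. The events that these sites belong to $\frR$ are independent, so the
interval lies in $\frR$ with probability at most $p^k$. If $|M_i|\ge\ell\ge2$,
then one of the at most $\ell$ such intervals through $i$ lies in $\frR$. Since
$\ell\le16bk\le(16b)^k$, we obtain
\begin{equation}\label{eq:run}
 \ell\,p^k\le(16b\,p)^k\le J^{\beta\ell/(32b)} .
\end{equation}
This is (d). The proofs of Theorems~\ref{thm:main} and~\ref{thm:DHMP} are
complete. \qed

\subsection{Proof of Theorem \ref{thm:current}}

Let $x$ be the largest site $x\le i_*$ outside $\frR$, or $x=0$ if there is none,
and let $\ell=i_*-x$. If $\ell\ge\ell_0$, then the $\ell_0$ sites ending at $i_*$
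lie in $\frR$. The tail bound thus follows from \eqref{eq:run}. It now suffices to
find an observable $O'$ with
\begin{equation}\label{eq:Oprime}
 \|O'\|\le q,\qquad\|[H,H_{\le x}-O']\|\le q^{m+1},
\end{equation}
because then $O=O'+H_{\le i_*}-H_{\le x}$ has the stated properties. For $x=0$ we
take $O'=0$.

Otherwise $x$ is good. Let $I$ be its even brick and $S=I^{+b}$, which is
non-resonant. Let $Q(z)=\sum_{j\le x}(h_jZ_j+z_jV_j)$. For a set $X$, let $Q_X(z)$
be the sum of those terms of $Q(z)$ that occur in $H_X(z)$. Writing $\off(\cdot)$
for the off-diagonal part and suppressing $z$, we define
\[
 O'=U_S\,\off\big(U_S^{-1}Q_SU_S\big)\,U_S^{-1},\qquad F=[H,Q-O'] .
\]
The operator $Q_S(0)$ is diagonal with norm at most $4b$, and
$\|Q_S(z)-Q_S(0)\|\le4b\theta$. Hence $\|U_S^{-1}Q_SU_S-Q_S(0)\|\le13b\theta$ on
$\bbD$. The map $\off$ has norm at most $2$, so $\|O'\|\le30b\theta\le1$.
Furthermore, at most $R$ terms of $Q$ fail to commute with $H-Q$, and each has
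norm at most $\rho$. By \eqref{eq:comm},
$\|F\|\le18b(R\rho+30b\theta)\le1$ on $\bbD$.

Let $z$ be $m$-sparse, let $C\subset S$ be the cluster of $x$, and let $C_-$ and
$C_+$ be the parts of $\Lambda$ to the left and to the right of $C$. Then
\[
 Q=H_{C_-}+Q_C,\qquad Q_S=H_{S\cap C_-}+Q_C,\qquad
 U_S=U_{S\cap C_-}U_CU_{S\cap C_+}.
\]
Since $U_{S\cap C_-}$ diagonalizes $H_{S\cap C_-}$, we get
$O'=U_C\,\off(U_C^{-1}Q_CU_C)\,U_C^{-1}$. So $Q_C-O'$ is supported in $C$, and it
is diagonalized by $U_C$, as is $H_C$. It follows that $Q-O'=H_{C_-}+(Q_C-O')$
commutes with $H=H_{C_-}+H_C+H_{C_+}$, that is, $F(z)=0$.

We apply Lemma~\ref{lem:sparse}(ii) to $F$ with $k=m$, and to $O'$ with $k=0$,
noting that $O'(0)=0$. This gives \eqref{eq:Oprime} for the self-adjoint operator
$O'(\bJ)$. \qed

\end{document}
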